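\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Large grids in subgraphs of random graphs]{The sharp threshold for large grids in dense subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $p\ge(1+\eps)/(\alpha\sqrt n)$, asymptotically almost surely every subgraph of $G(n,p)$ with an $\alpha$-fraction of the edges contains a square grid on $\Omega(n)$ vertices. The constant $1/\alpha$ is best possible, and $r/\sqrt n$ is the sharp threshold for the $r$-colour Ramsey property for large grids. For $p\gg n^{-1/d}$ we also determine asymptotically the order of the largest $d$-dimensional grid contained in every such subgraph.
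\end{abstract}

\maketitle

\section{Introduction and Results}

A graph $G$ is \emph{$r$-Ramsey} for a graph $F$ if, however $E(G)$ is split into $r$ colour classes, one class contains a copy of $F$. The least number of edges in a $2$-Ramsey graph for $F$ is the \emph{size-Ramsey number} $\hat r(F)$ of Erd\H os, Faudree, Rousseau, and Schelp~\cite{EFRS}. Since Beck's linear bound for paths~\cite{Beck}, upper bounds on $\hat r(F)$ have mostly come from random graphs. This raises the question of when $G(n,p)$ is Ramsey for a given graph $F$ of bounded degree on $cn$ vertices. Kohayakawa, R\"odl, Schacht, and Szemer\'edi~\cite{KRSS} showed that $p\ge C(\log n/n)^{1/\Delta(F)}$ suffices, and Allen and B\"ottcher~\cite{AB} obtained $p\ge n^{-1/D+o(1)}$ for $D$-degenerate $F$. Recently, Campos, Dahia, Marciano, and Mota~\cite{CDMM} reached
\begin{equation}\label{eq:CDMM}
p\ge Cn^{-1/m_2(F)}(\log n)^3,
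\end{equation}
where $m_2(F)$ is the maximum $2$-density. For bipartite $F$ their container theorem finds $F$ in every subgraph with a fixed fraction of the edges.

Our subject is grids. A \emph{$d$-dimensional grid} is a Cartesian product of $d$ paths, and $G_{s,s}$ is the product of two paths on $s$ vertices. Clemens, Miralaei, Reding, Schacht, and Taraz~\cite{CMRST} proved that for every $\alpha>0$ there are $c$ and $C$ such that for $p\ge C(\log n/n)^{1/2}$, asymptotically almost surely (a.a.s.) every subgraph of $G(n,p)$ with an $\alpha$-fraction of the edges contains $G_{s,s}$ for $s\le c/p$. These grids have $O(n/\log n)$ vertices, while \eqref{eq:CDMM} gives grids on $\Omega(n)$ vertices for $p\ge Cn^{-1/2}(\log n)^3$. The bound $\hat r(G_{s,s})\le s^{3+o(1)}$ deduced in~\cite{CMRST} was improved to $O(s^{5/2})$ by Conlon, Nenadov, and Truji\'c~\cite{CNT}. They used a different host graph, together with a regularity inheritance lemma in which a large constant replaces the logarithm.

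Our main result gives grids of linear order and locates the threshold exactly.

\begin{thm}\label{thm:main}
For all $\alpha\in(0,1]$ and $\eps\in(0,1)$ there is $c>0$ such that the following hold a.a.s.\ for $G\in G(n,p)$.
\begin{enumerate}
\item If $p\ge\frac{1+\eps}{\alpha\sqrt n}$, then every $H\subseteq G$ with $e(H)\ge\alpha e(G)$ contains $G_{s,s}$ for all $s\le c\sqrt n$.
\item If $p\le\frac{1-\eps}{\alpha\sqrt n}$, then some $H\subseteq G$ with $e(H)\ge\alpha e(G)$ contains no $G_{s,s}$ with $s\ge\frac2\eps\log n$.
\end{enumerate}
\end{thm}

Part~(ii) is easy. Let $H$ consist of $\lceil\alpha e(G)\rceil$ randomly chosen edges of $G$. A.a.s.\ its density is at most $q=(1-\eps/2)/\sqrt n$, and given its number of edges it is uniformly distributed. The expected number of copies of $G_{s,s}$ is then at most $n^{s^2}q^{2s(s-1)}\le(n\ee^{-\eps(s-1)})^s=o(1)$. So part~(i) says that no way of deleting a fixed fraction of the edges delays the appearance of large grids for longer than deleting them at random. Applying part~(i) to the largest colour class, and the above calculation to a random colouring, we obtain the following.

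\begin{cor}
For all $r\ge1$ and $\eps\in(0,1)$ there is $c>0$ such that for $\frac2\eps\log n\le s\le c\sqrt n$,
\[
\lim_{n\to\infty}\PP\big(G(n,p)\text{ is $r$-Ramsey for }G_{s,s}\big)=
\begin{cases}1&\text{if }p\ge(1+\eps)r/\sqrt n,\\0&\text{if }p\le(1-\eps)r/\sqrt n.\end{cases}
\]
\end{cor}

Further above the threshold we find the optimal order of the grid, and we do so in every dimension. For $\beta\in(0,1]$ let
\[
\Phi(\beta)=k\beta^2+(1-k\beta)^2,\qquad\text{where }k=\lfloor1/\beta\rfloor .
\]
This function is continuous and strictly increasing.

\begin{thm}\label{thm:size}
For all $d\ge2$ and $\beta,\eps\in(0,1)$ there is $C$ such that for $p\ge Cn^{-1/d}$ the following holds a.a.s.\ for $G\in G(n,p)$. Every $H\subseteq G$ with $e(H)\ge(\Phi(\beta)+\eps)e(G)$ contains every $d$-dimensional grid with at most $\beta n$ vertices.
\end{thm}

The value $\Phi(\beta)$ is optimal. Splitting the vertices into parts of size $\lfloor\beta n\rfloor$ and one smaller part leaves $(\Phi(\beta)+o(1))e(G)$ edges inside the parts. The same construction governs long cycles in random graphs~\cite{DKMS}. The order of $p$ is optimal too, again by the first moment.

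We do not know the best $c$ in Theorem~\ref{thm:main}, nor whether $n^{-1/d}/\alpha$ is the sharp threshold for $d\ge3$. Our results do not improve the bound of~\cite{CNT} on $\hat r(G_{s,s})$, as a binomial random graph needs $\Omega(s^3)$ edges merely to contain $G_{s,s}$.

As in~\cite{CMRST}, we embed the grid row by row, each row being a path through the neighbourhoods of the vertices of the previous one. Near the threshold, consecutive neighbourhoods span graphs of average degree barely above~$1$, so regularity inheritance is not available. Instead we compare these graphs with a multitype branching process, and use a spectral inequality to find a family of rows within which the process stays supercritical.

\section{Preliminaries}

Logarithms are natural, and $\polylog n$ denotes a quantity bounded by a fixed power of $\log n$. Subgraphs $H$ of $G\in G(n,p)$ are taken to be spanning, with vertex set $V=[n]$. An \emph{embedding} is an injective homomorphism. An \emph{$\ell$-path} is a path with $\ell$ edges, viewed as a sequence of vertices. Two paths $(v_0,\dots,v_\ell)$ and $(u_0,\dots,u_\ell)$ are \emph{parallel} if they are vertex-disjoint and $v_iu_i$ is an edge for every $i$.

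Besides Chernoff's inequality, the proof of Theorem~\ref{thm:main} uses two known results. The first is a special case of Spencer's theorem on extensions~\cite{Spencer}.

\begin{thm}\label{thm:spencer}
Let $p=C/\sqrt n$ with $C>0$ fixed. Let $R\subsetneq V(F)$ be an independent set in a fixed graph $F$ such that $e(F[Y\cup R])<2|Y|$ for every nonempty $Y\subseteq V(F)\setminus R$. Then a.a.s.\ every injection $R\to V$ extends to $(1+o(1))n^{v(F)-|R|}p^{e(F)}$ embeddings of $F$ into $G(n,p)$.\qed
\end{thm}

The second is the compactness theorem for graph limits~\cite{LS}, in the labelled form from~\cite{BCLSV}.

\begin{thm}\label{thm:limit}
Let symmetric functions $g_n\colon[n]^2\to[0,1]$ be given for infinitely many $n$. There is a symmetric Borel function $W\colon[0,1]^2\to[0,1]$ such that, along a subsequence and after relabelling each $[n]$,
\[
\sup_{A,B}\Big|\int_{A\times B}\big(g_n(\lceil nx\rceil,\lceil ny\rceil)-W(x,y)\big)\,dx\,dy\Big|\longrightarrow0,
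\]
where $A$ and $B$ range over the Borel subsets of $[0,1]$.\qed
\end{thm}

The remaining tools are needed only for Theorem~\ref{thm:size}. For disjoint nonempty $X,Y\subseteq V$ put $d_{H,p}(X,Y)=e_H(X,Y)/(p|X||Y|)$. Consider all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. The pair $(X,Y)$ is \emph{$(\eps,p)$-regular} if always $|d_{H,p}(X',Y')-d_{H,p}(X,Y)|\le\eps$, and \emph{$(\eps,\alpha,p)$-dense} if always $d_{H,p}(X',Y')\ge\alpha-\eps$.

\begin{thm}[Kohayakawa and R\"odl, see~\cite{Koh}]\label{thm:reg}
For all $\eps>0$ and $t_0$ there is $T$ such that if $pn\to\infty$, then a.a.s.\ every $H\subseteq G(n,p)$ has a vertex partition $V_0,\dots,V_t$ with $t_0\le t\le T$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but $\eps t^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le t$ are $(\eps,p)$-regular.\qed
\end{thm}

\begin{thm}[Gerke, Kohayakawa, R\"odl, and Steger~\cite{GKRS}]\label{thm:GKRS}
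For all $\alpha,\beta,\eps'>0$ there are $\eps>0$ and $K_0$ with the following property. If $p\in(0,1]$, the pair $(X,Y)$ is $(\eps,\alpha,p)$-dense and $r_1,r_2\ge K_0/p$, then all but $\beta^{\min\{r_1,r_2\}}\binom{|X|}{r_1}\binom{|Y|}{r_2}$ pairs of an $r_1$-subset of $X$ and an $r_2$-subset of $Y$ are $(\eps',\alpha,p)$-dense.\qed
\end{thm}

\begin{thm}[Faudree and Schelp~\cite{FS}]\label{thm:FS}
If $1\le h\le t$, then a graph on $t$ vertices with no path on $h+1$ vertices has at most $\Phi(h/t)t^2/2$ edges.\qed
\end{thm}

\section{Properties of random graphs}

\begin{lemma}\label{lem:gnp}
Let $p=C/\sqrt n$ with $C\ge1$ fixed. For all $k\ge1$ and $\delta>0$ there is $\gamma>0$ such that a.a.s.\ $G\in G(n,p)$ has the following properties.
\begin{enumerate}
\item\label{g:deg} All degrees are at most $2C\sqrt n$. Any two vertices have at most $\log n$ common neighbours and are joined by at most $2C^3\sqrt n$ paths with three edges.
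\item\label{g:count} Every graph $F$ on at most $k$ vertices has at most $n^{v(F)-e(F)/2}\log n$ embeddings.
\item\label{g:used} If $|U|\le\gamma n$, then at most $\delta\sqrt n$ vertices outside $U$ have more than $\delta\sqrt n$ neighbours in~$U$.
\item\label{g:sparse} If $|X|\le k$ and $S\subseteq V\setminus X$ consists of at most $\gamma\sqrt n$ vertices, each with a neighbour in $X$, then $S$ spans at most $(1+\delta)|S|+\log^2n$ edges.
\item\label{g:family} A nonempty family of $k$-paths in which each member is parallel to at least $\delta\sqrt n$ members has size at least $\gamma n^{1+k/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{g:deg} follows from binomial tail bounds and Theorem~\ref{thm:spencer}, and part~\ref{g:count} from Markov's inequality.

If~\ref{g:used} fails, there are disjoint sets $U$ and $Y$ with $|U|\le\gamma n$, $|Y|=\lceil\delta\sqrt n\rceil$ and $e_G(U,Y)\ge\delta^2n$. This has probability at most $4^n(2\ee C\gamma/\delta)^{\delta^2n}$, which is $o(1)$ for small $\gamma$.

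For~\ref{g:sparse} let $r=\lceil(1+\delta)t+\log^2n\rceil$. The probability of a violation with $|S|=t$ is at most
\[
(n+1)^k\binom nt(kp)^t(\ee tp)^r\le(n+1)^k\big(\ee^2kC^2(\ee\gamma C)^\delta\big)^t(\ee\gamma C)^{\log^2n}.
\]
For small $\gamma$ the sum over $t\le\gamma\sqrt n$ is $o(1)$.

For~\ref{g:family} take a grid with $k+4$ rows of $k+1$ vertices. Let $R$ consist of its first and last rows, and delete the edges inside $R$ to obtain $F$. Let $Y\subseteq V(F)\setminus R$ be nonempty. If $Y\cup R$ contains no whole column, it spans at most $|Y|$ vertical and $|Y|-1$ horizontal edges. Otherwise $Y$ meets all $k+2$ inner rows, and the bounds are $|Y|+k+1$ and $|Y|-k-2$. So Theorem~\ref{thm:spencer} applies. As $e(F)=2(v(F)-|R|)-1$, every placement of $R$ has $O(\sqrt n)$ extensions.

By~\ref{g:deg}, a given vertex lies on at most $(k+1)(\log n)^k$ paths parallel to a given $k$-path. Hence a member $P_0$ of the family starts at least $(\delta\sqrt n/2)^{k+3}$ sequences $P_0,\dots,P_{k+3}$ of disjoint members in which consecutive ones are parallel. Only $O(\sqrt n)$ of these have the same last term, so the family has size $\Omega(n^{1+k/2})$.
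\end{proof}

Call a graph \emph{thin} if $e(J)\le2v(J)-4$ for all its subgraphs $J$ with $v(J)\ge3$. Bipartite $2$-degenerate graphs are thin, and so are cycles of length at least four. For a family $\mathbf V=(V_u)_{u\in V(F)}$ of subsets of $V$ and a symmetric function $h$ on $V^2$ let
\[
t(F,\mathbf V,h)=n^{-v(F)}\sum_\varphi\prod_{uv\in E(F)}h(\varphi(u),\varphi(v)),
\]
where $\varphi$ runs over the injections with $\varphi(u)\in V_u$ for all $u$.

The next lemma is a transference statement of the kind proved by Conlon and Gowers~\cite{CG}; see also~\cite{Nen}. We include a proof for completeness. It combines subsampling with the proof of the dense model theorem from~\cite{Gowers,RTTV}.

\begin{lemma}\label{lem:model}
Let $p=C/\sqrt n$ with $C\ge1$ fixed, and let $k\ge1$ and $\delta>0$. A.a.s.\ for every $H\subseteq G\in G(n,p)$ there is a symmetric $g\colon V^2\to[0,1]$ with
\[
|t(F,\mathbf V,1_H/p)-t(F,\mathbf V,g)|\le\delta
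\]
for all thin $F$ on at most $k$ vertices and all $\mathbf V$.
\end{lemma}

\begin{proof}
Put $\nu=1_G/p$, $f=1_H/p$, $q=n^{-1/2-1/(4k^2)}$, $\delta'=\delta/(4k^2)$ and $\langle h,h'\rangle=n^{-2}\sum_{x,y}h(x,y)h'(x,y)$. Given $F$, $\mathbf V$, an ordered edge $e=uv$ and symmetric functions $\mathbf h=(h_{e'})_{e'\ne e}$, let
\[
B_{\mathbf h}(x,y)=n^{2-v(F)}\sum_{\varphi\colon\varphi(u)=x,\,\varphi(v)=y}\ \prod_{e'\ne e}h_{e'}(\varphi(e')).
\]
We write $B_{\mathbf S}$ when $h_{e'}=1_{S_{e'}}/q$ for graphs $S_{e'}$ on $V$. If each $S_{e'}$ has at most $qn^2$ edges, we call $\min\{B_{\mathbf S}/2,1\}$ a \emph{test}. There are $\exp(o(pn^2))$ tests. By Chernoff's inequality, for every fixed $j$ a.a.s.\ $\langle\nu-1,\Pi\rangle=o(1)$ uniformly over all products $\Pi$ of at most $j$ tests, the empty product included.

We claim that some $g\colon V^2\to[0,1]$ satisfies $|\langle f-g,T\rangle|\le\delta'$ for all tests $T$. Otherwise the minimax theorem gives a convex combination $\psi$ of tests and their negatives with $\langle f-g,\psi\rangle>\delta'$ for all $g$. Taking $g=1_{\psi>0}$ yields $\langle\nu-1,\psi_+\rangle>\delta'$, where $\psi_+=\max\{\psi,0\}$. Approximating $x_+$ on $[-1,1]$ within $\delta'/4$ by a polynomial shows that this is impossible. The transpose of a test is a test, so we may take $g$ symmetric.

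The difference $t(F,\mathbf V,f)-t(F,\mathbf V,g)$ telescopes into $e(F)$ terms $\langle f-g,B_{\mathbf h}\rangle$ with all $h_{e'}\in\{f,g\}$. Form independent random graphs $S_{e'}$ by including each pair $xy$ independently with probability $qh_{e'}(x,y)$. Then $B_{\mathbf h}=\EE B_{\mathbf S}$, and with probability $1-o(1)$ all $S_{e'}$ have at most $qn^2$ edges. Therefore
\[
|\langle f-g,B_{\mathbf h}\rangle|\le2\delta'+o(1)+\EE_{\mathbf S}\langle\nu+1,(B_{\mathbf S}-2)_+\rangle .
\]
The last term can only grow if we replace $f$ by $\nu$, $g$ by $1$ and each $V_u$ by $V$. It then no longer depends on $H$, and by Markov's inequality it suffices to show that its expectation over $G$ is $o(1)$.

Over the random choice of $G$ and $\mathbf S$, different pairs behave independently, and each lies in $S_{e'}$ with probability $q$. So $B_{\mathbf S}(x,y)$ is independent of $\nu(x,y)$ and has mean at most~$1$. Its variance is $O(\sum_Jn^{2-v(J)}q^{1-e(J)})$, where $J$ runs over the subgraphs of $F$ that contain $e$ and have at least three vertices. This is $O(n^{-1/4})$ because $F$ is thin. Hence $\EE(B_{\mathbf S}(x,y)-2)_+=o(1)$, as required.
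\end{proof}

The last lemma of this section is used only for Theorem~\ref{thm:size}. It is a variant of the inheritance lemmas in~\cite{KRSS,CMRST,CNT} and is proved in the same way.

\begin{lemma}\label{lem:inherit}
For all $\alpha,\eps',\gamma,\sigma\in(0,1]$ and $B\ge1$ there are $\eps>0$ and $K$ such that the following holds a.a.s.\ for $G\in G(n,p)$. Let $m$ be an integer with $p^2m\ge K$ and $pm\ge K\log n$, and let $r=\lceil\sigma pm\rceil$. Let $(X,Y)$ be $(\eps,\alpha,p)$-dense in some $H\subseteq G$, with $m\le|X|,|Y|\le Bm$.

Then there is a set $Z$ of at most $\gamma m$ vertices such that for all distinct $a,b\notin X\cup Y\cup Z$, all $r$-sets $X'\subseteq N_G(a)\cap X$ and all $r$-sets $Y'\subseteq N_G(b)\cap Y$, the pair $(X',Y')$ is $(\eps',\alpha,p)$-dense in $H$. For all such $a$ and $X'$, so is the pair $(X',Y)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:GKRS} with $\beta=(\ee B/\sigma)^{-2}\exp(-3(B^2+2)/(\sigma\gamma))$, let $K$ be large, and put $k=\lceil\gamma m/3\rceil$. Suppose that $k$ disjoint pairs $a,b$ outside $X\cup Y$ violate the first conclusion. There are $n^{O(m)}\le\exp(pm^2)$ choices for $X$, $Y$ and these pairs. The sum of $p^{e_H(X,Y)}$ over all choices of $H[X,Y]$ is at most $\exp(B^2pm^2)$. The $2kr$ edges from the pairs to their sets $X'$ and $Y'$ are distinct and lie outside $G[X,Y]$. So the probability of this event is at most
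\[
\exp\big((B^2+1)pm^2\big)\big(\beta(\ee B/\sigma)^2\big)^{rk}\le\exp(-pm^2).
\]
Taking $r_2=|Y|$ in Theorem~\ref{thm:GKRS} gives the same bound for the event that $k$ vertices $a$ violate the second conclusion. Summing over $m\le n$, we see that a.a.s.\ neither event occurs. Let $Z$ consist of the violating vertices and the vertices of a maximal family of disjoint violating pairs. Then $|Z|\le3(k-1)\le\gamma m$.
\end{proof}

\section{Technical lemmas}

Throughout this section $C\ge1$ is fixed and $\kappa\colon[0,1]^2\to[0,C]$ is a symmetric Borel function. The \emph{type} of a vertex $v\in[n]$ is $v/n$.

\begin{dfn}\label{dfn:conv}
A sequence of pairs $H\subseteq G$ of graphs on $[n]$, with $n\to\infty$, \emph{converges to $\kappa$} if two conditions hold. First, for all $k$ and $\delta$ there is $\gamma>0$ such that all but finitely many $G$ have the properties in Lemma~\ref{lem:gnp}. Second, for every thin $F$ and all intervals $(I_u)_{u\in V(F)}$, the number of embeddings of $F$ into $H$ that send each $u$ to a vertex with type in $I_u$ is
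\begin{equation}\label{eq:count}
n^{v(F)-e(F)/2}\Big(\int_{\prod_uI_u}\prod_{uv\in E(F)}\kappa(x_u,x_v)\,dx+o(1)\Big).
\end{equation}
\end{dfn}

Let $P=(v_0,\dots,v_\ell)$ be a path in $H$. A \emph{walk along $P$} is a sequence $(u_0,\dots,u_i)$ with $i\le\ell$ and $u_0\in N_H(v_0)$ such that $v_{j-1}v_ju_ju_{j-1}$ is a $4$-cycle of $H$ for every $j\in[i]$. The walks along $P$ that start at $u$, ordered by extension, form a rooted tree $\cT(P,u)$. The type of a node is the type of its last vertex. Let $D(P)$ consist of $V(P)$ and all vertices with at least two $G$-neighbours on $P$. For fixed $\ell$, the bound on common neighbours in Lemma~\ref{lem:gnp}~\ref{g:deg} shows that
\begin{equation}\label{eq:polylog}
|D(P)|\le\polylog n,\quad\text{and each vertex lies on at most $\polylog n$ walks along $P$.}
\end{equation}

We now define the limiting objects. For $x=(x_0,\dots,x_\ell)\in[0,1]^{\ell+1}$ let $w(x)=\prod_{i=1}^\ell\kappa(x_{i-1},x_i)$. For $y\in[0,1]$ let $\cT(x,y)$ be the following random tree with generations $0,\dots,\ell$. The root has type $y$. Independently for each node of type $z$ in generation $i-1$, the types of its children form a Poisson process on $[0,1]$ with intensity $\kappa(z,z')\kappa(x_i,z')\,dz'$. In particular, the mean number of children is at most $C^2$.

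\begin{lemma}\label{lem:local}
Let $(H,G)$ converge to $\kappa$. Partition $[0,1]$ into finitely many intervals, called colours. Fix a sequence $\sigma$ of $\ell+1$ colours and a set $\mathcal A$ of isomorphism classes of coloured rooted trees, and put
\[
Y(P)=\frac{|\{u\in N_H(v_0)\colon\cT(P,u)\in\mathcal A\}|}{\sqrt n},\qquad
\bar Y(x)=\int_0^1\kappa(x_0,y)\,\PP\big(\cT(x,y)\in\mathcal A\big)\,dy .
\]
Let $I\subseteq\mathbb R$ be closed, and let $\Omega$ be the set of $x$ with colours $\sigma$ and $\bar Y(x)\in I$. Then at most $(\int_\Omega w+o(1))n^{1+\ell/2}$ of the $\ell$-paths $P$ in $H$ with colours $\sigma$ satisfy $Y(P)\in I$.
\end{lemma}

\begin{proof}
All $P$ and $x$ in this proof have colours $\sigma$. We show that for every $k\ge0$,
\begin{equation}\label{eq:moments}
n^{-1-\ell/2}\sum_PY(P)^k\longrightarrow\int w(x)\bar Y(x)^k\,dx .
\end{equation}
Since $Y$ and $\bar Y$ take values in $[0,2C]$, this implies weak convergence of the corresponding measures, and hence the lemma.

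Consider coloured forests with $k$ ordered roots and generations $0,\dots,\ell$. Let $\mu_n$ give mass $n^{-1-(\ell+k)/2}$ to $(\cT(P,u_1),\dots,\cT(P,u_k))$ for each tuple $(P,u_1,\dots,u_k)$ with $u_j\in N_H(v_0)$. Let $\mu$ be the law of independent trees $\cT(x,y_1),\dots,\cT(x,y_k)$, integrated against $w(x)\prod_j\kappa(x_0,y_j)\,dx\,dy$. The two sides of~\eqref{eq:moments} are $\mu_n(\mathcal A^k)$ and $\mu(\mathcal A^k)$.

For a forest $\tau$ let $\inj(\tau,\cdot)$ count the embeddings of $\tau$ that respect roots and colours. We first claim that
\begin{equation}\label{eq:inj}
\int\inj(\tau,\cdot)\,d\mu_n\longrightarrow\int\inj(\tau,\cdot)\,d\mu .
\end{equation}
Form a graph $F$ from $\tau$ and a path $(v_0,\dots,v_\ell)$ by joining each node of generation $i$ to $v_i$. It is bipartite and $2$-degenerate, and $v(F)-e(F)/2=1+(\ell+k)/2$. By the formula for the factorial moments of a Poisson process, the right side of~\eqref{eq:inj} is the integral in~\eqref{eq:count} for $F$.

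Call $(P,u_1,\dots,u_k)$ \emph{clean} if the nodes of its forest end in distinct vertices outside $P$. Every colour-respecting embedding of $F$ gives a tuple together with an embedding of $\tau$, and for clean tuples the converse holds. By~\eqref{eq:polylog} any one forest contains at most $\polylog n$ copies of $\tau$. So it suffices to show that at most $n^{1+(\ell+k-1)/2}\polylog n$ tuples are not clean.

If a walk meets $D(P)$, or walks from two of the $k$ trees meet, then by~\eqref{eq:polylog} one root has only $\polylog n$ possible values given the rest of the tuple. In the remaining case two distinct walks from the same root avoid $D(P)$ and end in the same vertex, so they have the same length. Follow them until they first reunite after separating. Together with $P$ they form a graph $F'$ of bounded order with $v(F')-e(F')/2=1+\ell/2$. Lemma~\ref{lem:gnp}~\ref{g:count} leaves $O(n^{1+\ell/2}\log n)$ choices for $P$ and this root. This proves~\eqref{eq:inj}.

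An embedding of $\tau$ is an isomorphism exactly if no node of the image has a child outside the image. Let $S_j$ count the pairs of an embedding and a set of $j$ such children. By the Bonferroni inequalities, the partial sums of $\sum_j(-1)^jS_j$ are alternately upper and lower bounds for the number of isomorphisms. Now $j!S_j$ is a sum of terms $\inj(\tau',\cdot)$, where $\tau'$ arises from $\tau$ by attaching $j$ ordered coloured leaves. Hence
\[
\int S_j\,d\mu_n\longrightarrow\int S_j\,d\mu\le C^{\ell+2|\tau|}\frac{(C^2|\tau|)^j}{j!}.
\]
The bound tends to $0$ as $j\to\infty$, so $\mu_n(\{\tau\})\to\mu(\{\tau\})$ for every $\tau$. The total masses converge as well, by~\eqref{eq:inj} for forests without edges. Scheff\'e's lemma now gives~\eqref{eq:moments}.
\end{proof}

The next lemma is where the value of the threshold enters.

\begin{lemma}\label{lem:blocks}
If $\int\kappa>1$, then there are $c_0>0$, $b\ge3$, and Borel sets $X_i\subseteq[0,1]$ and $S_i\subseteq X_i\times[0,1]^{b-2}\times X_i$ such that for $i\in\{0,1\}$,
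\begin{enumerate}
\item\label{b:conn} $\int_{X_{1-i}}\kappa(x,z)\kappa(x',z)\kappa(x'',z)\,dz\ge c_0$ for all $x,x',x''\in X_i$,
\item\label{b:deg} $\int_{S_i}w>0$, and $\int_{S_{1-i}}w(y)\prod_{j=1}^b\kappa(x_j,y_j)\,dy\ge2/c_0$ for all $x\in S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
An integral operator with a bounded, symmetric, nonnegative kernel has a nonnegative unit eigenfunction whose eigenvalue is the operator norm. Let $\xi$ be such an eigenfunction for $\kappa$, with eigenvalue $\rho\ge\int\kappa>1$. Note that $\xi$ is bounded. Let $\Xi$ be such an eigenfunction for the operator $T$ on $L^2([0,1]^2)$ with kernel
\[
\sqrt{\kappa(x,y)}\,\kappa(x,x')\,\kappa(y,y')\sqrt{\kappa(x',y')}.
\]

We claim that $\|T\|\ge\rho^3$. The function $h(x,y)=\sqrt{\kappa(x,y)\xi(x)\xi(y)}$ satisfies $\|h\|^2=\rho$ and $\langle h,Th\rangle=\operatorname{tr}(A^4)\ge\|A\|^4$, where $A$ has kernel $\xi(x)^{1/4}\kappa(x,y)\xi(y)^{1/4}$. Testing $A$ against $\xi^{3/4}$ gives $\|A\|\ge\rho/\int\xi^{3/2}\ge\rho$, and the claim follows.

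Since $\Xi$ vanishes almost everywhere on $\{\kappa=0\}$, the set $E=\{\kappa\ge c_1,\ \Xi\ge c_1\}$ has positive measure for some $c_1>0$. By Lebesgue's density theorem it has density at least $0.99$ in some square $I_0\times I_1$. Let $X_i$ consist of the points of $I_i$ whose section of $E$ has density at least $0.9$ in $I_{1-i}$. Then $X_i$ has density at least $0.9$ in $I_i$. So~\ref{b:conn} holds with $c_0=0.6c_1^3|I_0|$, and $h_0=\sqrt\kappa\,1_{X_0\times X_1}$ satisfies $\langle h_0,\Xi\rangle>0$.

Start with $S_i=X_i\times[0,1]^{b-2}\times X_i$, where $b$ is odd. By the spectral theorem,
\begin{equation}\label{eq:ladder}
\int_{S_0}\int_{S_1}w(x)w(y)\prod_{j=1}^b\kappa(x_j,y_j)\,dy\,dx=\langle h_0,T^{b-1}h_0\rangle\ge\langle h_0,\Xi\rangle^2\rho^{3(b-1)},
\end{equation}
whereas $\int_{S_i}w\le\rho^{b-1}$. Choose $b$ so that the right side of~\eqref{eq:ladder} exceeds $4\rho^{b-1}/c_0$. In countably many rounds, remove from both sets all points that currently violate the second inequality in~\ref{b:deg}. Altogether the double integral drops by at most $(2/c_0)\cdot2\rho^{b-1}$, so it remains positive. By dominated convergence the limiting sets satisfy~\ref{b:deg}.
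\end{proof}

\begin{dfn}
Let $L,M\ge2$ and $\cW\subseteq[0,1]^{L+1}$. A \emph{$\cW$-row with $r$ links} is a sequence $(x_0,\dots,x_{rL})$ whose \emph{links} $(x_{jL},\dots,x_{(j+1)L})$, $0\le j<r$, all belong to $\cW$.

In a rooted tree with types, a \emph{successor} of a node $z$ is a descendant $z'$ exactly $L$ generations below $z$ such that the types on the path from $z$ to $z'$ form a member of $\cW$. Every node is \emph{$0$-fertile}. A node $z$ is \emph{$(r+1)$-fertile} if it has four children such that below each of them lie at least $M$ successors of $z$, including an $r$-fertile one. A tree is \emph{$r$-fertile for $\cW$} if its root is $r$-fertile.
\end{dfn}

By induction, $(r+1)$-fertile nodes are $r$-fertile, and $r$-fertility depends only on the node and the next $rL$ generations.

\begin{lemma}\label{lem:fertile}
If $\int\kappa>1$, then there are $L$, $M$, $\theta>0$ and Borel sets $\cW_0,\cW_1\subseteq[0,1]^{L+1}$ such that the following hold for all $r\ge1$ and $i\in\{0,1\}$.
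\begin{enumerate}
\item\label{f:fertile} Let $x$ be a $\cW_i$-row with $r+1$ links, and put
\[
\bar Y_j(x)=\int_0^1\kappa(x_0,y)\,\PP\big(\cT(x,y)\text{ is $j$-fertile for }\cW_{1-i}\big)\,dy .
\]
Then $\bar Y_{r+1}(x)\ge\theta$ and $\bar Y_r(x)-\bar Y_{r+1}(x)\le C2^{-r}$.
\item\label{f:closed} The integral of $w$ over the $\cW_0$-rows of the form $(x_0,\dots,x_{rL-1},x_0)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:blocks} and put $W_i=X_{1-i}\times S_i$. Let $K$ be the second moment of the size of generation $b+1$ in a Galton--Watson tree with Poisson offspring of mean $C^2$. Let $2\theta_1$ be the probability that a Poisson variable of mean $1/(2K)$ is at least $4$. Choose $M$ such that
\[
4(1-\theta_1)^M\le\tfrac12\qquad\text{and}\qquad C^2N(1-\theta_1)^{N-1}\le\tfrac12\quad\text{for all }N\ge M .
\]
Let $\pi_0=1/(2KMC^2)$, choose $k$ with $(3/2)^k\pi_0\ge1/K$, and set
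\[
L=k(b+1),\qquad\cW_i=X_i\times W_i^k,\qquad\theta=\theta_1c_0/C^2 .
\]

A closed row as in~\ref{f:closed} consists of $rk$ members of $S_0$ separated by single points of $X_1$. Integrating out these points by Lemma~\ref{lem:blocks}~\ref{b:conn} shows that the integral is at least $(\frac{c_0}C\int_{S_0}w)^{rk}>0$.

For~\ref{f:fertile}, a root with type outside $X_{1-i}$ has no successors, so we consider only $y\in X_{1-i}$. Let $x\in X_i\times W_i^j$. Call a node in generation $j(b+1)$ of $\cT(x,y)$ \emph{allowed} if the types on the path to it, without the root, form a member of $W_{1-i}^j$. For $j=1$ the number $N$ of allowed nodes satisfies $\EE N^2\le K$ and
\[
\EE N=\int_{S_{1-i}}\Big(\int_{X_i}\kappa(y,z)\kappa(x_1,z)\kappa(y'_1,z)\,dz\Big)w(y')\prod_{m=1}^b\kappa(x_{m+1},y'_m)\,dy'\ge2,
\]
because $y$, $x_1$ and $y'_1$ lie in $X_{1-i}$.

Mark each allowed node in generation $j(b+1)$ independently with probability $\pi_0$. Let $\pi_j$ be the infimum over $x$ and $y$ of the probability that some node is marked. Writing $\pi=\min\{\pi_j,1/K\}$ and conditioning on the first $b+1$ generations, we get
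\[
\pi_{j+1}\ge\inf_{x,y}\EE\big(1-(1-\pi)^N\big)\ge2\pi-K\pi^2/2\ge3\pi/2 .
\]
Hence $\pi_k\ge1/K$. Call a child of the root \emph{rich} if at least $M$ successors of the root lie below it. The expected number of children with a marked successor below them is at least $1/K$, and those that are not rich contribute at most $C^2M\pi_0=1/(2K)$. The number of rich children is Poisson distributed, so it is at least $4$ with probability at least $2\theta_1$.

Given the first $L$ generations, the trees below the successors are independent. They are again of the form $\cT(x',y')$ with a $\cW_i$-row $x'$ and $y'\in X_{1-i}$. By induction on $r$, for rows with at least $r$ links the root is therefore $r$-fertile with probability at least $2\theta_1(1-4(1-\theta_1)^M)\ge\theta_1$. As $\int_{X_{1-i}}\kappa(x_0,y)\,dy\ge c_0/C^2$, the first inequality in~\ref{f:fertile} follows.

Finally, let $\eta_r$ be the supremum, over $y\in X_{1-i}$ and the $\cW_i$-rows with $r+1$ links, of the probability that the root is $r$-fertile but not $(r+1)$-fertile. Suppose the root is $(r+1)$-fertile but not $(r+2)$-fertile. Then some rich child has an $r$-fertile successor below it but no $(r+1)$-fertile one. For a child with $N\ge M$ successors below it, this has conditional probability at most $N\eta_r(1-\theta_1)^{N-1}\le\eta_r/(2C^2)$. Summing over the children gives $\eta_{r+1}\le\eta_r/2$. So $\eta_r\le2^{-r}$, which yields the second inequality.
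\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
We pass to a convergent sequence of counterexamples and fix the constants. We then exclude a small family of short paths, build a first row that avoids them, and add further rows one at a time.

\medskip\noindent\textbf{Passing to a limit.}
Let $C=(1+\eps)/\alpha$. It suffices to find $c>0$ such that a.a.s.\ every subgraph of $G(n,C/\sqrt n)$ with at least $(1+\eps/2)n^{3/2}/2$ edges contains $G_{s,s}$ for all $s\le c\sqrt n$. Indeed, keeping each edge of $G\in G(n,p)$ with probability $C/(p\sqrt n)$ produces $G(n,C/\sqrt n)$, and any $H\subseteq G$ with $e(H)\ge\alpha e(G)$ chosen beforehand a.a.s.\ retains that many edges.

Suppose there is no such $c$. Then for every $j$ there are graphs $H_j\subseteq G_j$ on $n_j$ vertices, with $n_1<n_2<\cdots$, as follows. The graph $G_j$ satisfies the conclusions of Lemmas~\ref{lem:gnp} and~\ref{lem:model} whenever $k,1/\delta\in[j]$. The graph $H_j$ has at least $(1+\eps/2)n_j^{3/2}/2$ edges, but misses $G_{s,s}$ for some $s\le\sqrt{n_j}/j$.

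Apply Theorem~\ref{thm:limit} to the functions $g$ given by Lemma~\ref{lem:model} for $k=1/\delta=j$, and put $\kappa=CW$. Replacing $g$ by $W$ on one edge of $F$ at a time gives~\eqref{eq:count}. We thus have a sequence $(H,G)$ converging to $\kappa$ in which $H$ misses $G_{s,s}$ for some $s=o(\sqrt n)$. Counting edges shows $\int\kappa>1$. We shall embed $G_{s,s}$ into $H$ for large $n$, a contradiction.

\medskip\noindent\textbf{Constants.}
Take $L$, $M$, $\theta$, $\cW_0$ and $\cW_1$ from Lemma~\ref{lem:fertile}. Let $\gamma_1$ be the constant in Definition~\ref{dfn:conv} for $k=L+1$ and $\delta=1/(16L+4)$. Put
\[
\lambda=\min\Big\{\frac\theta4,\frac{\gamma_1}{5L+5}\Big\},\qquad t=\lceil\lambda\sqrt n\rceil,\qquad a=\frac\lambda{40(L+1)} .
\]
Choose $R\ge1$ with $C2^{-R}\le a/2$ and let $\ell=(R+1)L$. Let $\gamma_2$ be the constant in Definition~\ref{dfn:conv} for $k=\ell$ and $\delta=a/2$. Let $\omega>0$ be the integral in Lemma~\ref{lem:fertile}~\ref{f:closed} for $r=3(R+1)$. Finally, let $\zeta>0$ be sufficiently small in terms of all these constants. Implicit constants in $O(\zeta)$ do not depend on $\zeta$.

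\medskip\noindent\textbf{Excluding bad paths.}
Partition $[0,1]$ into finitely many intervals so finely that each $\cW_i$ differs in measure by at most $\zeta$ from a union $\cW_i'$ of products of these intervals. Replacing $\cW_i$ by $\cW'_i$ changes $\omega$ by $O(\zeta)$, and changes the set of rows with $R+1$ links by a set of measure $O(\zeta)$. It also changes $\bar Y_R(x)$ and $\bar Y_{R+1}(x)$ by $O(\zeta)$, uniformly in $x$. Indeed, after integration over $y$, the expected number of downward $L$-paths in $\cT(x,y)$ with types in $\cW_{1-i}\triangle\cW'_{1-i}$ is $O(\zeta)$.

Call a path in $H$ an \emph{$i$-row} if its types form a $\cW_i'$-row. For an $i$-row, fertility now refers to $\cW'_{1-i}$. Let $\cB_0$ be the set of $\ell$-paths $P$ that are $i$-rows for some $i$ and violate one of the following conditions for this $i$:
\begin{equation}\label{eq:typical}
\begin{aligned}
&|\{u\colon\cT(P,u)\text{ is $(R+1)$-fertile}\}|>\theta\sqrt n/2,\\
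&|\{u\colon\cT(P,u)\text{ is $R$-fertile but not $(R+1)$-fertile}\}|<a\sqrt n .
\end{aligned}
\end{equation}
Lemmas~\ref{lem:local} and~\ref{lem:fertile}~\ref{f:fertile} give $|\cB_0|=O(\zeta)n^{1+\ell/2}$ for large $n$.

Starting from $\cB_0$, repeatedly add an $\ell$-path of $H$ that is parallel in $H$ to at least $a\sqrt n$ current members. Let $\cB$ be the final family. We claim that $|\cB|\le2|\cB_0|$. Otherwise its first $2|\cB_0|$ members contain at least $a\sqrt n|\cB_0|$ parallel pairs. They then include a nonempty subfamily in which each member is parallel to at least $a\sqrt n/2$ others. Lemma~\ref{lem:gnp}~\ref{g:family} gives $2|\cB_0|\ge\gamma_2n^{1+\ell/2}$, which is false for small $\zeta$.

The \emph{windows} of a path $(v_0,\dots,v_{NL})$ are the subpaths $(v_{jL},\dots,v_{jL+\ell})$ with $0\le j\le N-R-1$. An $i$-row is \emph{good} if none of its windows lies in $\cB$.

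\medskip\noindent\textbf{The first row.}
We show that for every $N=o(\sqrt n)$ there is a good $0$-row with $N$ links. The deletion argument used here is similar to that of Gao, Janzer, Liu, and Xu~\cite{GJLX}.

By~\eqref{eq:count}, $H$ has at least $\omega n^{3\ell/2}/2$ labelled cycles $(z_0,\dots,z_{3\ell-1},z_0)$ whose types form a $\cW_0'$-row. By Lemma~\ref{lem:gnp}~\ref{g:deg}, an $\ell$-path lies on $O(n^{\ell-1})$ of them. So for small $\zeta$ at least $\omega n^{3\ell/2}/4$ of these cycles contain no member of $\cB$.

Split the indices into $\ell$ consecutive triples, and call two cycles \emph{$j$-equivalent} if they agree outside the $j$th triple. Over all $j$ there are at most $\ell n(2C\sqrt n)^{3\ell-4}=O(n^{3\ell/2-1})$ classes. Repeatedly deleting small classes, we obtain a nonempty family $\mathcal C$ in which every nonempty class has $\Omega(n)$ members. By Lemma~\ref{lem:gnp}~\ref{g:deg}, a given vertex occurs in the $j$th triple of only $O(\sqrt n)$ members of a $j$-equivalence class.

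Hence we can replace any triple of a cycle in $\mathcal C$, staying in $\mathcal C$, while avoiding any given $o(\sqrt n)$ vertices. Start with any member of $\mathcal C$ and go around it repeatedly, replacing triple after triple by vertices not chosen before. The chosen vertices form a path. Any $\ell+1$ consecutive ones lie on a member of $\mathcal C$, with the same indices modulo $3\ell$. So the first $NL+1$ of them form a good $0$-row.

\medskip\noindent\textbf{Adding a row.}
We derive expansion from local sparseness, in the spirit of~\cite{Kri}, and then use a halving argument familiar from the construction of paths in expanders (see, e.g.,~\cite{Mon}).

\begin{claim}\label{cl:row}
Let $P=(v_0,\dots,v_{NL})$ be a good $i$-row with $R+1<N=o(\sqrt n)$. Let $Z\supseteq V(P)$ satisfy $|Z\cap N_G(v)|\le3a\sqrt n$ for all $v\in V(P)$. Then $H-Z$ contains a good $(1-i)$-row with $N'=N-R-1$ links that is parallel to an initial segment of $P$.
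\end{claim}

\begin{proof}
For $0\le j\le N'$ let $P_j$ be the window starting at $v_{jL}$. Let $A_j$ be the set of $u$ such that $\cT(P_j,u)$ is $(R+1)$-fertile and no member of $\cB$ parallel to $P_j$ starts at $u$. Since $P_j\notin\cB$, the second condition excludes fewer than $a\sqrt n$ vertices. By~\eqref{eq:typical} we have $|A_j\setminus Z|\ge t$, and $A_j$ contains all but $2a\sqrt n$ of the vertices $u$ for which $\cT(P_j,u)$ is $R$-fertile.

For $j<N'$ let $\Lambda_j=(v_{jL},\dots,v_{(j+1)L})$. A \emph{step} is a walk of length $L$ along $\Lambda_j$, from $A_j$ to $A_{j+1}$, with types in $\cW'_{1-i}$. It suffices to find a path in $H-Z$ composed of $N'$ steps from $A_0$ to $A_{N'}$, since such a path is good by the definition of the sets $A_j$. We first prove the following.

\begin{quote}
$(*)$ Let $Z'\supseteq D(\Lambda_j)$ satisfy $|Z'\cap N_G(v)|\le4a\sqrt n$ for all $v\in V(\Lambda_j)$. If $A\subseteq A_j$ has size $t$, then the steps that start in $A$ and avoid $Z'$ have at least $2t$ distinct ends.
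\end{quote}

At most $4(L+1)a\sqrt n\le t/10$ vertices of $Z'$ have a neighbour on $\Lambda_j$. Remove these from $A$, and also remove every vertex that starts a walk along $\Lambda_j$ meeting $D(\Lambda_j)$. By~\eqref{eq:polylog} the remaining set $A'$ has size at least $0.9t-o(t)$. Each $u\in A'$ is $(R+1)$-fertile. So it starts four walks of length $L$ along $\Lambda_j$ with distinct second vertices and types in $\cW'_{1-i}$, each ending in a vertex $u'$ for which $\cT(P_{j+1},u')$ is $R$-fertile.

Stop each of these walks at its first vertex in $Z'$, if there is one, and let $S$ be the vertex set of their union. Then $|S|\le(4L+1)t\le\gamma_1\sqrt n$. Every vertex of $S$ lies outside $\Lambda_j$ and has exactly one neighbour on it, so we may orient all edges of the walks forwards without conflict. The vertices of $A'$ have outdegree at least $4$. If there are $m$ sinks, then $S$ spans at least $|S|+3|A'|-m$ edges. Lemma~\ref{lem:gnp}~\ref{g:sparse} therefore gives
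\[
m\ge3|A'|-t/4-\log^2n\ge2.45t-o(t).
\]
At most $t/10$ sinks lie in $Z'$. The others are ends of walks avoiding $Z'$, and all but $2a\sqrt n\le t/10$ of them lie in $A_{j+1}$. This proves~$(*)$.

Let $h=\lceil\log_2n\rceil$. For $j=0,h,2h,\dots$ we construct a set $A\subseteq A_j$ of size $t$ and, for each $u\in A$, a path $Q_u$ in $H-Z$ that consists of $j$ steps and ends in $u$. For $j\ge h$ all these paths will share an initial segment $T$ ending in $A_{j-h}$. For $j=0$ take any $t$ vertices of $A_0\setminus Z$ and let $T$ be empty.

Given these objects for $j<N'$, put $j'=\min\{j+h,N'\}$. Let $P'$ be the segment of $P$ from $v_{\max\{j-h,0\}L}$ to $v_{j'L}$, and let $Z'=Z\cup V(T)\cup D(P')$. As $|V(T)|+|D(P')|=o(\sqrt n)$, we may apply~$(*)$ with $Z'$ to $\Lambda_j,\dots,\Lambda_{j'-1}$. Suppose that $B\subseteq A$ reaches $t$ vertices of $A_k$ by steps avoiding $Z'$, where $j\le k<j'$. Then $B$ reaches $2t$ vertices of $A_{k+1}$, so some subset of $B$ of size $\lceil|B|/2\rceil$ reaches $t$ of them. Starting from $B=A$, we find a subset of $A$ that reaches $t$ vertices of $A_{j'}$, and it is a single vertex if $j'=j+h$.

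Appending any of these sequences of steps to the corresponding $Q_u$ gives a path. Indeed, the new vertices avoid $T$, and a vertex repeated elsewhere would have two neighbours on $P'$ and so lie in $Z'$. If $j'=N'$ we are done, and otherwise we have the required objects for $j+h$.
\end{proof}

\noindent\textbf{Embedding $G_{s,s}$.}
Let $P^1$ be a good $0$-row with $s(R+2)$ links. Suppose that disjoint good rows $P^1,\dots,P^k$ have been found, where $k<s$. Let $U_k$ be the set of their vertices, with $U_0=\emptyset$. We maintain that every vertex of $P^k$ has at most $a\sqrt n$ neighbours in $U_{k-1}$ in the graph $G$. It then has at most $2a\sqrt n$ neighbours in $U_k$, because $|V(P^k)|=o(\sqrt n)$.

Let $Y$ be the set of vertices outside $U_k$ with more than $a\sqrt n$ neighbours in $U_k$. Since $|U_k|=o(n)$, Lemma~\ref{lem:gnp}~\ref{g:used} gives $|Y|\le a\sqrt n$. So Claim~\ref{cl:row} applies to $P^k$ and $Z=U_k\cup Y$. It yields a good row $P^{k+1}$, which has the maintained property because it avoids $Y$.

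Each of $P^1,\dots,P^s$ has at least $s+R+1$ links, and the first $s$ vertices of these rows form a copy of $G_{s,s}$ in $H$.
\end{proof}

\section{Grids of optimal size}

Theorem~\ref{thm:size} rests on the following embedding lemma, which we prove by induction on the dimension. As in~\cite{CNT}, the vertices at which inheritance fails are removed in advance.

\begin{lemma}\label{lem:emb}
For all $d\ge2$, $j\in[d]$, $\alpha\in(0,1]$ and $B\ge1$ there is $\eps>0$ such that for every $\mu>0$ there is $C$ for which the following holds a.a.s.\ when $p\ge Cn^{-1/d}$.

Let $H\subseteq G\in G(n,p)$ and let $m\ge\mu np^{d-j}$ be an integer. Let $Q$ be the grid on $[s_1]\times\dots\times[s_j]$, where $s_1\cdots s_i\le n^{i/d}$ for all $i<j$. Suppose that sets $V_x\subseteq V$, $x\in V(Q)$, satisfy
\begin{enumerate}
\item\label{e:size} $|V_x|\le Bm$, and $V_x$ meets $V_y$ for at most $|V_x|-m$ vertices $y$, including $y=x$,
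\item\label{e:disj} $V_x\cap V_y=\emptyset$ if $x$ and $y$ are at distance $1$ or $2$,
\item\label{e:dense} $(V_x,V_y)$ is $(\eps,\alpha,p)$-dense in $H$ for every $xy\in E(Q)$.
\end{enumerate}
Then there is an embedding $\varphi$ of $Q$ into $H$ with $\varphi(x)\in V_x$ for all $x$.
\end{lemma}

\begin{proof}
\emph{Induction start.} For $j=1$ let $\eps=\min\{\alpha/2,1/(16B)\}$ and $k=\lceil\eps Bm\rceil\le m/8$. Any two $k$-subsets of consecutive sets $V_i$ and $V_{i+1}$ are joined by an edge. We grow a tree with an artificial root, whose other vertices and edges belong to $H$ and whose $l$th level lies in $V_l$. Its \emph{excess} is the number of non-root vertices minus the depth. At stage $i$ it will have exactly $2k$ leaves, all in level $i$, and excess at most $4k$. Stage~$1$ is trivial.

Order the leaves by a depth-first search. The paths from the root to the first $k$ leaves form a subtree, and so do the paths to the last $k$ leaves. These subtrees share at most one vertex in each level, so one of them has excess at most $2k$. Keep only that one. By~\ref{e:size} it misses at least $m-2k$ vertices of $V_{i+1}$, and at least $m-3k\ge2k$ of those are adjacent to a leaf. Attach $2k$ of them and prune the branches that do not reach level $i+1$. This completes stage $i+1$, and the final tree contains the required path.

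\smallskip
\emph{Induction step.} Let $j\ge2$. Let $\eps'\le\min\{\alpha/2,1/(2B)\}$ be small enough for the induction hypothesis with $\alpha$ and with $3$ in place of $B$. Let $\eps\le\eps'/(5B)$ be small enough for Lemma~\ref{lem:inherit} with $\gamma=1/(8d)$ and $\sigma=\alpha/10$, and let $C$ be large. That lemma applies because $p^2m\ge\mu C^d$ and $pm\ge\mu n^{1/d}$. Put $r=\lceil\alpha pm/10\rceil$.

A \emph{layer} of $Q$ is obtained by fixing the last coordinate. It has at most
\begin{equation}\label{eq:layer}
n^{(j-1)/d}\le pm/(\mu C)\le\alpha pm/100
\end{equation}
vertices. Write $x^+$ and $x^-$ for the neighbours of $x$ in the next and the previous layer. Let $Z_x$ be the union of the sets $Z$ given by Lemma~\ref{lem:inherit} for the pairs $(V_{x^+},V_y)$ and $(V_y,V_{x^+})$, where $y$ is a neighbour of $x^+$. In the last layer let $Z_x=\emptyset$. Then $|Z_x|\le m/2$.

We embed the layers in order. When a layer is about to be embedded, let $F_x$ be the set of unused vertices of $V_x\setminus Z_x$, for each $x\in V(Q)$. By~\ref{e:size} we have $|F_x|\ge m/2$. For $x$ in the current layer, call $v\in V_x$ \emph{poor} if $x^+$ exists and $v$ has fewer than $\alpha pm/4$ neighbours in $F_{x^+}$ in the graph $H$. A nonempty set $X'$ of poor vertices has $d_{H,p}(X',F_{x^+})<\alpha/2$. We shall map $x$ to a vertex of $F_x$ that is not poor.

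For $x$ in the first layer, \ref{e:dense} shows that fewer than $\eps Bm\le m/4$ vertices are poor. Choose a set $V_x'\subseteq F_x$ of $\lfloor m/4\rfloor$ vertices that are not poor. For every edge $xy$ of the layer, $(V'_x,V'_y)$ is $(\eps',\alpha,p)$-dense, since $\eps\le\eps'/(5B)$.

For $x$ in a later layer, $\varphi(x^-)$ was not poor. By~\eqref{eq:layer} it still has at least $2r$ neighbours in $F_x$. It lies outside $Z_{x^-}$, so by~\ref{e:disj} and the second conclusion of Lemma~\ref{lem:inherit} fewer than $r$ of these neighbours are poor. Choose a set $V_x'$ of $r$ of them that are not poor. By the first conclusion, $(V_x',V_y')$ is $(\eps',\alpha,p)$-dense for every edge $xy$ of the layer.

In both cases $m'=\lfloor|V_x'|/2\rfloor\ge\alpha pm/30\ge(\alpha\mu/30)np^{d-j+1}$, and by~\eqref{eq:layer} the layer has at most $m'$ vertices. So the induction hypothesis, applied with $m'$, embeds the layer into the sets $V'_x$.
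\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Choose $\eta>0$ with $\beta+5\eta<1$ and $\Phi(\beta+5\eta)\le\Phi(\beta)+\eps/2$. Let $\eps_1$ be given by Lemma~\ref{lem:emb} for $j=d$, $\alpha=\eps/10$ and $B=2\cdot3^d/\eta$. Put $\eps_2=\min\{\eps_1/B,\eta,\eps/100\}$, and let $T$ be given by Theorem~\ref{thm:reg} for $\eps_2$ and $t_0=1/\eps_2$. Take $C$ from Lemma~\ref{lem:emb} for $\mu=1/(2BT)$.

Apply Theorem~\ref{thm:reg} to $H$, and let $M=|V_1|$. Join two of the classes $V_1,\dots,V_t$ if they form an $(\eps_2,p)$-regular pair of $p$-density at least $\alpha$. A.a.s.\ all edge counts of $G$ inside and between vertex sets are within $o(pn^2)$ of their means. So at most $\eps pn^2/10$ edges of $H$ lie outside the joined pairs, and at least $(\Phi(\beta)+3\eps/4)t^2/2$ pairs are joined. By Theorem~\ref{thm:FS} we may assume that $V_1,\dots,V_{2k}$ form a path of joined classes, where $2k\ge(\beta+4\eta)t$.

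Let $Q$ be a grid with at most $\beta n$ vertices and side lengths $s_1\le\dots\le s_d$. Then $s_1\cdots s_i\le n^{i/d}$ for all $i$. Put $q=s_1\cdots s_{d-1}=o(n)$ and $b=\lfloor(1-\eta)M/q\rfloor$. The map
\[
x\longmapsto x_d+\big((x_1+\dots+x_{d-1})\bmod2\big)
\]
is a homomorphism from $Q$ to the path on $[s_d+1]$ with fibres of size at most $q$. The walk $1,2,\dots,1,2,3,4,\dots,3,4,\dots$ that visits each of the $2k$ classes $b$ times has $2kb\ge(\beta+\eta)n/q\ge s_d+1$ terms. Composing the two maps, we assign at most $(1-\eta)M$ vertices of $Q$ to each class, with adjacent vertices assigned to joined classes.

Let $m=\lfloor\eta M/3^d\rfloor$, so that $m\ge M/B\ge\mu n$. Group the vertices assigned to a class according to their residue in $\mathbb Z_3^d$. Reserve disjoint subsets of the class for the groups, each subset having $m$ more vertices than its group. Let $V_x$ be the set reserved for the group of $x$. Then condition~\ref{e:size} of Lemma~\ref{lem:emb} holds. Condition~\ref{e:disj} holds because vertices at distance $1$ or $2$ have different residues, and~\ref{e:dense} holds because $\eps_2\le\eps_1/B$. Hence $H$ contains $Q$.
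\end{proof}

\end{document}
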